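\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rey}{\operatorname{Re}}
\newcommand{\Pe}{\operatorname{Pe}}
\newcommand{\ddt}{\tfrac{\mathrm d}{\mathrm dt}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}
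\allowdisplaybreaks

\title[Exact hydrodynamic limits of active suspensions]{Second-order fluids and ideal flows as exact hydrodynamic limits of active suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Second-order fluid laws usually arise as truncated expansions around a Newtonian fluid. We prove that they also arise as exact, fully nonlinear limits. We start from the Doi--Saintillan--Shelley kinetic model for pusher particles, near the activity at which the zero-shear viscosity vanishes. As the Weissenberg number tends to zero, its solutions converge to those of a well-posed second-order fluid equation with $\alpha_1>0$. This gives a kinetic derivation of the second-grade fluid, Euler-$\alpha$ and Navier--Stokes-$\alpha$ equations. The result is quantitative, holds in dimensions two and three on the whole lifespan of the limit, and allows ill-prepared data, infinite P\'eclet number and, for immotile particles, no-slip walls. We also derive the incompressible Euler equations at vanishing Reynolds number, which is a rigorous form of bacterial superfluidity.
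\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
This article connects three families of fluid models.
\begin{enumerate}[$\bullet$]
\item {\it Kinetic models for suspensions:}\\
The Doi model couples a viscous flow to a Fokker--Planck equation for the positions and orientations of Brownian rods. In its extension by Saintillan and Shelley~\cite{SS}, the rods swim and exert force dipoles on the fluid. Dipoles of pusher type lower the viscosity of the suspension, and experiments on bacteria show that they can bring it down to zero~\cite{Lopez}.
\smallskip\item {\it Second-order fluids:}\\
Their stress is $\nu A_1+\alpha_1A_2+\alpha_2A_1^2$, in terms of the Rivlin--Ericksen tensors
\[A_1:=\nabla u+(\nabla u)^T,\qquad A_2:=(\partial_t+u\cdot\nabla)A_1+(\nabla u)^TA_1+A_1\nabla u.\]
This is the first correction to Newton's law for a fluid with short memory~\cite{CN}. If it is taken as an exact law, thermodynamics requires $\alpha_1\ge0$ and $\alpha_1+\alpha_2=0$~\cite{DF}, which defines the {\it second-grade fluids}. These have an extensive mathematical theory. Measurements on polymer solutions give $\alpha_1<0$, however, and the physical status of the model has long been disputed~\cite{DR}.
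\smallskip\item {\it The $\alpha$-models:}\\
The inviscid second-grade fluid is the Euler-$\alpha$ system, the geodesic flow of the $H^1$ metric on volume-preserving diffeomorphisms~\cite{HMR,Shk}. Its viscous relative, the Navier--Stokes-$\alpha$ system, is used as a turbulence model~\cite{FHT}. Their derivations by averaging rely on closure hypotheses~\cite{MS}.
\end{enumerate}

Duerinckx, Ertzbischoff, Girodroux-Lavigne and H\"ofer~\cite{DEGH} established a rigorous link between the first two families. For weakly coupled suspensions at small Weissenberg number $\e$, they showed that the kinetic solution obeys a second-order law up to $O(\e^2)$. There the non-Newtonian terms are $O(\e)$ corrections to a Newtonian flow. For passive rods the truncated equation is ill-posed, and it has to be understood perturbatively. Their concluding section mentions the possible objection that no actual fluid follows a second-order law exactly.

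We show that the kinetic theory does contain such a fluid. Near the activity at which the Newtonian viscosity cancels, the second-order terms govern the dynamics, and they have the well-posed sign.

\subsection{Informal statement of main results}
Let $d\in\{2,3\}$. The velocity $u_\e(t,x)$ and the particle density $f_\e(t,x,n)$, with $x\in\Omega$ and $n\in\Sp^{d-1}$, solve
\begin{equation}\label{eq:DSS}
\left\{\begin{array}{l}
\Rey(\partial_t+u_\e\cdot\nabla)u_\e-\Delta u_\e+\nabla p_\e=\e h+\frac1\e\Div\sigma_1[f_\e]+\Div\sigma_2[f_\e,\nabla u_\e],\\[1mm]
\partial_tf_\e+\Div_x\big((u_\e+U_0n)f_\e\big)+\Div_n\big(\pi_n^\bot(\nabla u_\e)nf_\e\big)=\frac1\Pe\Delta_xf_\e+\frac1\e\Delta_nf_\e,\\[1mm]
\Div u_\e=0,
\end{array}\right.
\end{equation}
where $\pi_n^\bot:=\Id-n\otimes n$ and
\[\sigma_1[f]:=\vartheta\int_{\Sp^{d-1}}(n\otimes n-\tfrac1d\Id)f\,dn,\qquad
\sigma_2[f,\nabla u]:=\lambda\int_{\Sp^{d-1}}(n\otimes n)(n\otimes n:\nabla u)f\,dn.\]
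This is the system of~\cite{DEGH}, with force $\e h$ and with $\vartheta$ in place of the product $\lambda\theta$. We allow any $\lambda\ge0$, and $\lambda=0$ gives the model of~\cite{SS}. We work in one of two settings:
\begin{enumerate}
\item[(T)] $\Omega=\T^d$, $U_0\in\R$, $\Pe\in(0,\infty]$, and $u_\e,h$ have mean zero;
\item[(W)] $\Omega$ is a smooth bounded domain, $u_\e=0$ on $\partial\Omega$, $U_0=0$ and $\Pe=\infty$.
\end{enumerate}
With $\omega_d:=|\Sp^{d-1}|$, the zero-shear viscosity of the isotropic state $f=1/\omega_d$ is
\[\eta:=\mu+\tfrac{\vartheta}{2d(d+2)},\qquad\text{where}\quad\mu:=1+\tfrac\lambda{d(d+2)}.\]
We study the critical regime
\begin{equation}\label{eq:regime}
\eta=\e\nu,\qquad\Rey=\e R,\qquad\e U_0^2\to\beta,\qquad f_\e=\tfrac1{\omega_d}(1+\e g_\e),
\end{equation}
with $\nu\in\R$ and $R,\beta\ge0$. The first relation determines $\vartheta$. A fixed swimming speed corresponds to $\beta=0$. The limit system is
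\begin{equation}\label{eq:limit}
\left\{\begin{array}{l}
R(\partial_t+\bar u\cdot\nabla)\bar u-\Div\bar\sigma+\alpha_1\delta\Delta^2\bar u+\nabla\bar p=h,\qquad\Div\bar u=0,\\[1mm]
\bar\sigma=(\nu-r)A_1(\bar u)+\alpha_1A_2(\bar u)+\alpha_2A_1(\bar u)^2,\\[1mm]
(\partial_t+\bar u\cdot\nabla)r=\delta'\Delta r,
\end{array}\right.
\end{equation}
where $r$ is the fluctuation of the particle concentration and
\begin{equation}\label{eq:coef}
\alpha_1=\tfrac\mu{2d},\qquad\alpha_2=-\tfrac{2\mu+d}{d(d+4)},\qquad
\delta=\tfrac1\Pe+\tfrac{5\beta}{3(d-1)(d+4)},\qquad\delta'=\tfrac1\Pe+\tfrac\beta{d(d-1)}.
\end{equation}
In setting (W) we have $\delta=\delta'=0$, and $\bar u=0$ on $\partial\Omega$.

\begin{theor}[Informal statement of the main results]\label{th:informal}
Take smooth initial data for $u_\e$ and $g_\e$, of arbitrary size and not necessarily prepared.
\begin{enumerate}[(i)]
\item In both settings, on every compact time interval on which the solution of~\eqref{eq:limit} is smooth, system~\eqref{eq:DSS} has a unique strong solution for small $\e$. After an initial layer, $u_\e=\bar u+o(1)$, and the error is $O(\e)$ if $U_0$ is fixed.
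\item In setting~{\rm(T)}, if $h=0$, $\eta=O(\e)$, $\e U_0^2=O(1)$ and $\e\ll\Rey\lesssim1$, then $u_\e$ is within $O(\e/\Rey)$ of the solution of the incompressible Euler equations, as long as the latter is smooth.
\end{enumerate}
\end{theor}

\begin{rem}\label{rem:main}
We add four comments.
\begin{enumerate}[(a)]
\item {\it Models that are obtained:}\\
Take $r=0$. For $\delta=0$, system~\eqref{eq:limit} is the classical second-order fluid, without remainder and with $\alpha_1>0$. If $d=2$, then $\Div A_1^2$ is a gradient, so that $\alpha_2$ plays no role. If $d=3$, then $\alpha_1+\alpha_2=(\mu-2)/14$. Thus for $d=2$ and any $\lambda$, or for $d=3$ and $\lambda=15$, and for $R>0$, we obtain:
\begin{enumerate}[---]
\item the second-grade fluid if $\delta=0$ and $\nu>0$;
\item the Euler-$\alpha$ equations, with $\alpha^2=\alpha_1/R$, if $\delta=\nu=0$;
\item the Navier--Stokes-$\alpha$ equations if $\delta>0$ and $\nu=\delta R$.
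\end{enumerate}
To our knowledge, this is their first derivation from a kinetic model.
\smallskip\item {\it Comparison with~\cite{DEGH}:}\\
That work requires $\Pe<\infty$, small $\lambda\theta(1+\Pe)$, well-prepared data, a periodic box, and $\Rey=0$ if $d=3$. None of these is needed here. The two regimes are disjoint, since we have $\vartheta\approx-2d(d+2)\mu$.
\smallskip\item {\it Mechanism:}\\
The elastic stress cancels the solvent dissipation, so the error cannot be absorbed by the viscosity as in~\cite{DEGH}. We use instead that the singular terms of the two equations combine into a perfect square, and that they cancel in the equation for a suitable impulse variable; see Section~\ref{sec:reform}.
\smallskip\item {\it Limitations:}\\
The regime~\eqref{eq:regime} requires pushers. We do not treat swimming along walls, nor the saturation of the instability that is present for $\nu<0$. The kinetic model is our starting point, and its microscopic validity at such activities is not discussed.
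\end{enumerate}
\end{rem}

\subsection{Previous results}
\begin{enumerate}[$\bullet$]
\item {\it Small Weissenberg number.}\\
Formal expansions for passive suspensions go back to Hinch and Leal~\cite{HL}, and the closest rigorous work is~\cite{DEGH}. The general formulas for $\eta,\alpha_1,\alpha_2,\delta'$ are found there, along with the observation that pushers can reverse the sign of the normal stresses; see also~\cite{Sai}. Our computation of these coefficients is the same, evaluated at $\eta=0$. The derivation of the Ericksen--Leslie system in~\cite{WZZ} concerns a different degeneracy, caused by nematic order.
\smallskip\item {\it Onset of collective motion.}\\
Viscosity reduction was predicted in~\cite{Hat}, and a critical concentration was computed in~\cite{SK}. Stability of the isotropic state is studied rigorously in~\cite{AO,CDG}. For immotile particles with $d=2$ and $\lambda=\Rey=0$, Weady~\cite{Weady} showed by an entropy method that it is nonlinearly stable up to the threshold $\eta=0$. Formal weakly nonlinear analyses~\cite{OS,DS} reduce the dynamics near a bifurcation to finitely many amplitudes. In our regime all wavenumbers are critical at once, and the amplitude equation is the PDE~\eqref{eq:limit}. Higher-order Navier--Stokes models for active fluids were proposed phenomenologically in~\cite{SD}.
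\smallskip\item {\it Second-grade fluids.}\\
For their well-posedness, see~\cite{CO,GS,Shk}. The convergence of Euler-$\alpha$ to Euler with no-slip walls is due to Lopes Filho, Nussenzveig Lopes, Titi and Zang~\cite{LNTZ}.
\smallskip\item {\it Methods.}\\
Comparison with a truncated Hilbert expansion follows Caflisch~\cite{Caf} and~\cite{DEGH}. Unknowns that mix velocity and stress were used for Oldroyd-B models in~\cite{ER}. The $L^p$ framework for viscoelastic flows with walls is that of~\cite{FGO}, and the impulse formulation of ideal flows is classical~\cite{Ose}.
\end{enumerate}

\subsection{Structure of the article}
Section~\ref{sec:main} contains the precise statements, and Section~\ref{sec:proof} their proofs. Sections~\ref{sec:phys} and~\ref{sec:concl} discuss their meaning. Appendix~\ref{app:limit} deals with the Cauchy problem for~\eqref{eq:limit}, and Appendix~\ref{app:kin} with local existence for~\eqref{eq:DSS} in setting (W).

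\subsection*{Notations}
\begin{enumerate}[$\bullet$]
\item We set $(\nabla u)_{ij}=\partial_ju_i$ and $\D(u)=\frac12A_1(u)$. Derivatives without subscript act on $x$.
\item We write $\langle\cdot\rangle$ for the average over $\Sp^{d-1}$, and $\Delta_n^{-1}$ for the inverse of $\Delta_n$ on functions of average zero.
\item For functions of $(x,n)$, the spaces $L^p,H^s,W^{1,p}$ refer to the variable $x$, with values in $L^2(\Sp^{d-1},dn/\omega_d)$.
\item A vector field is {\it admissible} if it is divergence-free, and has mean zero in~(T) or vanishes on $\partial\Omega$ in~(W). We denote by $\PP$ the Leray projection, which also removes the mean in~(T), and by $\Ac=-\PP\Delta$ the Stokes operator on admissible fields.
\item The symbol $\equiv$ means equality up to a gradient for vector fields, and up to a multiple of $\Id$ for matrix fields.
\item We write $\lesssim$ for $\le C\times$, where $C$ is independent of $\e$.
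\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{Reformulation of the kinetic model}\label{sec:reform}
Define
\begin{gather*}
G[g]:=d(d+2)\big\langle(n\otimes n-\tfrac1d\Id)g\big\rangle,\qquad Y(u):=\tfrac12n\otimes n:\D(u),\\
S[g,u]:=\lambda\big\langle(n\otimes n)(n\otimes n:\D(u))g\big\rangle,\qquad\Sigma[g,u]:=2\nu G[g]+S[g,u],\\
\Lc_ug:=(\partial_t+u\cdot\nabla-\tfrac1\Pe\Delta)g+\Div_n\big(\pi_n^\bot(\nabla u)ng\big).
\end{gather*}
In the regime~\eqref{eq:regime}, the formulas of Section~\ref{sec:sphere} give
\[\tfrac1\e\sigma_1=2(\e\nu-\mu)G[g],\qquad\sigma_2=2(\mu-1)\D(u)+\e S[g,u],\qquad\Div_n(\pi_n^\bot(\nabla u)n)=\Delta_nY(u),\]
as well as $G[Y(u)]=\D(u)$. Hence~\eqref{eq:DSS} is equivalent to the following system for an admissible $u$ and for $g$,
\begin{equation}\label{eq:K}
\left\{\begin{array}{l}
R(\partial_t+u\cdot\nabla)u+\nabla p=h+\Div\Sigma[g,u]-\frac{2\mu}\e\Div G[w],\\[1mm]
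\Lc_ug+U_0n\cdot\nabla g=\frac1\e\Delta_nw,\qquad\qquad w:=g-Y(u).
\end{array}\right.
\end{equation}
A {\it strong solution} on $[0,T]$ is a distributional solution with
\[u\in L^2(0,T;W^{2,6}),\qquad g\in L^\infty(0,T;W^{1,6}),\qquad R\partial_tu,\,\nabla_ng\in L^2(0,T;L^2).\]
We fix a smooth force $h$, a smooth admissible field $u^\circ$ and a smooth function $g^\circ$. We impose $g|_{t=0}=g^\circ$, and $u|_{t=0}=u^\circ$ if $R>0$.

Two properties of the singular part of~\eqref{eq:K}, that is, of
\begin{equation}\label{eq:lin}
R\partial_tu+\nabla p=-\tfrac{2\mu}\e\Div G[w],\qquad\partial_tg=\tfrac1\e\Delta_nw,
\end{equation}
guide the analysis. First, with $c:=2\mu(d+2)$, its solutions satisfy
\[\tfrac12\ddt\big(R\|u\|_{L^2}^2+c\|g\|_{L^2}^2\big)+\tfrac c\e\|\nabla_nw\|_{L^2}^2=0.\]
The dissipation vanishes on all states $g=r(x)+Y(u)$, whatever the velocity $u$. Second, \eqref{eq:lin} conserves $\langle g\rangle$ and $\PP m$, where
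\begin{equation}\label{eq:m}
m:=Ru-2\alpha_1\Div G[g]
\end{equation}
is the {\it impulse}. If $g=r+Y(u)$, then $m=(R-\alpha_1\Delta)u$. The initial data for~\eqref{eq:limit} must therefore be
\begin{equation}\label{eq:data}
\bar u^\circ:=(R+\alpha_1\Ac)^{-1}\PP\big(Ru^\circ-2\alpha_1\Div G[g^\circ]\big),\qquad r^\circ:=\langle g^\circ\rangle.
\end{equation}
We call the data {\it prepared} if $g^\circ=r^\circ+Y(u^\circ)$. In that case $\bar u^\circ=u^\circ$.

\subsection{Formal Hilbert expansion}
Insert $u=\bar u$ and $g=\bar g+\e U_0g_1+\e g_2$ in~\eqref{eq:K}, and replace $\e U_0^2$ by $\beta$. The kinetic equation gives
\begin{equation}\label{eq:hilbert}
\bar g=r+Y(\bar u),\qquad\Delta_ng_1=n\cdot\nabla\bar g,\qquad\Delta_ng_2=Q:=\Lc_{\bar u}\bar g+\beta n\cdot\nabla g_1.
\end{equation}
The last equation requires $\langle Q\rangle=0$. Since $G[g_1]=0$ by parity and $G[g_2]=-\frac1{2d}G[Q]$, the fluid equation becomes
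\begin{equation}\label{eq:hilbert-u}
R(\partial_t+\bar u\cdot\nabla)\bar u+\nabla p=h+\Div\big(\Sigma[\bar g,\bar u]+2\alpha_1G[Q]\big).
\end{equation}
Lemma~\ref{lem:ident} below shows that these two conditions are precisely~\eqref{eq:limit}. In particular, the leading order is a closed system.

\subsection{Well-posedness of the limit model}
The next statement is of a classical type, cf.~\cite{CO,GS,Shk}. We prove it in Appendix~\ref{app:limit}, so as to cover our range of parameters.

\begin{prop}\label{prop:limit}
In both settings, system~\eqref{eq:limit} with data~\eqref{eq:data} has a unique smooth solution on a maximal interval $[0,T_*)$. If $d=2$ and $r^\circ=0$, then $T_*=\infty$. If in addition $\Omega=\T^2$, $h=0$ and $\nu>0$, then $\bar u$ and all its derivatives decay exponentially in time.
\end{prop}

\subsection{Hydrodynamic limit}
In the next two theorems, $\lambda,R,\nu,\Pe,\beta$ are fixed, $(\bar u,r)$ is given by Proposition~\ref{prop:limit}, and $\bar g=r+Y(\bar u)$. The swimming speed may depend on $\e$, and we set
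\[\kappa_\e:=\e(1+|U_0|)+|\e U_0^2-\beta|.\]
Thus $\kappa_\e\lesssim\e$ if $U_0$ is fixed and $\beta=0$, and $\kappa_\e\lesssim\sqrt\e$ if $U_0=\sqrt{\beta/\e}$.

\begin{theor}[Periodic suspensions]\label{th:T}
Consider setting~{\rm(T)}, an integer $s\ge2$, and $T<T_*$. There is $C<\infty$ such that, if $\kappa_\e\le1/C$, system~\eqref{eq:K} has a unique strong solution $(u_\e,g_\e)$ on $[0,T]$. It satisfies $f_\e\ge0$ and, for almost every $t\le T$,
\begin{equation}\label{eq:rate}
\|u_\e(t)-\bar u(t)\|_{H^s}+\|g_\e(t)-\bar g(t)\|_{H^s}\le C\big(\kappa_\e+e^{-t/\e}\big).
\end{equation}
For prepared data, the term $e^{-t/\e}$ can be omitted. If $d=2$, $\nu>0$, $U_0=\beta=0$, $h=0$ and $r^\circ=0$, then the solution is global and $C$ does not depend on $T$.
\end{theor}

\begin{theor}[No-slip walls]\label{th:W}
Consider setting~{\rm(W)} and $T<T_*$. There is $C<\infty$ such that, if $\e\le1/C$, system~\eqref{eq:K} has a unique strong solution on $[0,T]$. It satisfies $f_\e\ge0$, estimate~\eqref{eq:rate} with $s=0$ and $\kappa_\e=\e$, and
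\[\|u_\e\|_{L^6(0,T;W^{2,6})}\le C,\qquad\|\nabla(u_\e-\bar u)\|_{L^2(0,T;L^\infty)}\le C\e^{1/4}.\]
For prepared data, the term $e^{-t/\e}$ can be omitted.
\end{theor}

The last bound holds up to the wall, so no viscous boundary layer forms, although the effective viscosity tends to zero. We finally let $R$ diverge.

\begin{theor}[Ideal fluid limit]\label{th:E}
Let $h=0$, and let $u_E$ be a smooth solution of the incompressible Euler equations on $[0,T]\times\Omega$.
\begin{enumerate}[(i)]
\item Consider setting~{\rm(T)}, with $u^\circ=u_E(0)$ and any smooth $g^\circ$. Given $K<\infty$ and an integer $s\ge2$, there is $C<\infty$ such that, whenever
\[\lambda+\tfrac1\Pe+\e U_0^2+\tfrac{|\eta|}\e\le K\qquad\text{and}\qquad C\e\le\Rey\le K,\]
system~\eqref{eq:K} has a unique strong solution on $[0,T]$, and
\[\|u_\e-u_E\|_{L^\infty(0,T;H^s)}\le C\,\frac\e\Rey.\]
\item Consider setting~{\rm(W)}, with $\Omega\subset\R^2$ simply connected, $\eta=0$, and $u_E$ tangent to $\partial\Omega$. There are Reynolds numbers $\Rey_\e\to0$ and prepared data $(u^\circ_\e,g^\circ_\e)$ for which the strong solutions exist on $[0,T]$ and satisfy $u_\e\to u_E$ in $L^\infty(0,T;L^2)$.
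\end{enumerate}
\end{theor}

\section{Proof of the main results}\label{sec:proof}
We first construct an approximate solution, and then prove its stability in each setting. We take $s\ge2$ in~(T) and $s=0$ in~(W), and we write
\[\|(u,g)\|_\sharp:=\|u\|_{H^{s+1}}+\|g\|_{H^{s+1}}\ \text{ in (T)},\qquad\|(u,g)\|_\sharp:=\|u\|_{W^{2,6}}+\|g\|_{W^{1,6}}\ \text{ in (W)}.\]
With Theorem~\ref{th:E} in mind, we let $(\bar u,r)$ be a smooth solution of~\eqref{eq:limit} and~\eqref{eq:data} on $[0,T]$ with some force $\bar h$, which may differ from $h$ in~(T). We set
\[\kappa:=\kappa_\e+(1+R)^{-1/2}\|\bar h-h\|_{L^\infty(0,T;H^s)},\]
and we assume $\kappa\le1$. In~(T), constants depend only on $s$ and on upper bounds for $T,\lambda,|\nu|,\beta,1/\Pe$ and for finitely many derivatives of $u^\circ,g^\circ,\bar u,r$. In particular, {\it they do not depend on $R$}. In~(W) they may also depend on $\Omega,R,h$.

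\begin{prop}[Approximate solution]\label{prop:app}
There is a pair $(u^a,g^a)$, with $u^a$ admissible, that solves~\eqref{eq:K} with additional source terms $F_0+\Div F_1$ in the first equation and $F_2$ in the second, such that
\begin{gather*}
\varrho:=(1+R)^{-1/2}\|F_0\|_{H^s}+\|F_1\|_{H^s}+\|F_2\|_{H^s}\lesssim\kappa+(1+|U_0|)e^{-t/\e},\\
\|(u^a-\bar u,g^a-\bar g)\|_\sharp\lesssim\kappa+e^{-t/\e},\qquad\|u^a-\bar u\|_{H^s}\lesssim(1+R)^{-1}e^{-t/\e}.
\end{gather*}
Moreover $\|g^a(0)-g^\circ\|_{H^s}\lesssim\kappa$, and $u^a(0)=u^\circ$ if $R>0$. For prepared data, the exponential terms are absent.
\end{prop}

Since $\e(1+|U_0|)\le\kappa$, it follows that
\begin{equation}\label{eq:rho}
\|\varrho\|_{L^1(0,T)}+\sqrt\e\,\|\varrho\|_{L^2(0,T)}+\e\|\varrho\|_{L^\infty(0,T)}\lesssim\kappa.
\end{equation}

\begin{prop}[Stability on the torus]\label{prop:T}
In setting~{\rm(T)}, if $\kappa$ is small enough, then~\eqref{eq:K} has a unique strong solution $(u,g)$ on $[0,T]$, and
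\begin{equation}\label{eq:stab}
\sqrt{1+R}\,\|u-u^a\|_{L^\infty(0,T;H^s)}+\|g-g^a\|_{L^\infty(0,T;H^s)}\lesssim\kappa.
\end{equation}
\end{prop}

\begin{prop}[Stability with walls]\label{prop:W}
In setting~{\rm(W)}, if $\e$ is small enough, then~\eqref{eq:K} has a unique strong solution on $[0,T]$. It satisfies~\eqref{eq:stab}, as well as $\|u\|_{L^6(0,T;W^{2,6})}\lesssim1$ and $\|\nabla(u-u^a)\|_{L^2(0,T;L^\infty)}\lesssim\e^{1/4}$.
\end{prop}

\subsection{Spherical calculus and identification of the limit}\label{sec:sphere}
The average of a product of $2k$ components of $n$ is the sum, over all pairings of the indices, of the products of Kronecker symbols, divided by $d(d+2)\cdots(d+2k-2)$. For $B$ symmetric and trace-free, this gives
\begin{equation}\label{eq:mom}
\big\langle(n\otimes n)(n\otimes n:B)\big\rangle=\tfrac{2B}{d(d+2)},\qquad\big\langle(n\otimes n)(n\otimes n:B)^2\big\rangle=\tfrac{8B^2+2\tr(B^2)\Id}{d(d+2)(d+4)}.
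\end{equation}
Spherical harmonics of degree $k$ are eigenfunctions of $-\Delta_n$ with eigenvalue $k(k+d-2)$. Therefore, for divergence-free $v$ and any $\phi$,
\begin{equation}\label{eq:id}
\begin{gathered}
\Delta_nY(v)=-2dY(v),\qquad G[Y(v)]=\D(v),\qquad G[\Delta_n\phi]=-2dG[\phi],\\
2\mu\,G[\phi]:\D(v)=c\,\langle\nabla_n\phi\cdot\nabla_nY(v)\rangle.
\end{gathered}
\end{equation}
We also recall that $\Div_n(\pi_n^\bot(\nabla v)n)=-d\,n\otimes n:\D(v)$, and that $G$ vanishes on functions that are odd or constant in $n$.

\begin{lem}\label{lem:ident}
Let $\bar u$ be smooth and divergence-free, let $r$ be smooth, and define $\bar g$, $g_1=\Delta_n^{-1}(n\cdot\nabla\bar g)$ and $Q$ by~\eqref{eq:hilbert}. Then
\[\langle Q\rangle=(\partial_t+\bar u\cdot\nabla-\delta'\Delta)r,\qquad\Div\big(\Sigma[\bar g,\bar u]+2\alpha_1G[Q]\big)\equiv\Div\bar\sigma-\alpha_1\delta\Delta^2\bar u.\]
\end{lem}

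\begin{proof}
Write $K=\nabla\bar u$ and $D=\D(\bar u)$. By~\eqref{eq:mom},
\[\Sigma[\bar g,\bar u]\equiv\big(\nu+(\mu-1)r\big)A_1+\tfrac{\mu-1}{d+4}A_1^2.\]
An integration by parts on the sphere yields
\[\big\langle(n\otimes n)\Div_n(\pi_n^\bot Kn\,\bar g)\big\rangle=-\big\langle\big(Kn\otimes n+n\otimes Kn-2(n\otimes n:D)\,n\otimes n\big)\bar g\big\rangle,\]
and hence, by~\eqref{eq:mom} again,
\[G[\Div_n(\pi_n^\bot Kn\,\bar g)]\equiv-2d\,rD-KD-DK^T+\tfrac8{d+4}D^2.\]
Using $KD+DK^T=4D^2-K^TD-DK$, we obtain
\[2G[\Lc_{\bar u}\bar g]\equiv A_2-\tfrac1\Pe\Delta A_1-\tfrac{2(d+2)}{d+4}A_1^2-2d\,rA_1.\]
As $2d\alpha_1=\mu$ and $\frac{\mu-1}{d+4}-\frac{\mu(d+2)}{d(d+4)}=\alpha_2$, this proves
\[\Sigma[\bar g,\bar u]+2\alpha_1G[\Lc_{\bar u}\bar g]\equiv\bar\sigma-\tfrac{\alpha_1}\Pe\Delta A_1.\]
We also have $\langle\Lc_{\bar u}\bar g\rangle=(\partial_t+\bar u\cdot\nabla-\frac1\Pe\Delta)r$.

It remains to treat the swimming term. We have $n\cdot\nabla\bar g=n\cdot\nabla r+\frac12\chi$, where $\chi:=(n\cdot\nabla)^2(n\cdot\bar u)$ satisfies $\Delta_n\chi=2n\cdot\Delta\bar u-3(d+1)\chi$. Thus
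\[g_1=-\tfrac1{d-1}n\cdot\nabla r-\tfrac1{6(d+1)}\big(\chi+\tfrac2{d-1}n\cdot\Delta\bar u\big).\]
In the following averages, every pairing that contracts $\bar u$ with a derivative vanishes. We find $\langle n\cdot\nabla g_1\rangle=-\frac1{d(d-1)}\Delta r$ and
\begin{align*}
\Div G[n\cdot\nabla g_1]&\equiv d(d+2)\langle n(n\cdot\nabla)^2g_1\rangle\\
&\equiv-\tfrac1{6(d+1)}\big(\tfrac3{d+4}+\tfrac2{d-1}\big)\Delta^2\bar u=-\tfrac5{6(d-1)(d+4)}\Delta^2\bar u.
\end{align*}
Both claims now follow from~\eqref{eq:coef}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:app}}\leavevmode

\step1 Initial layer.\\
Set $z^\circ:=-2\Ac^{-1}\PP\Div G[g^\circ]$ and $g^\bot:=g^\circ-r^\circ-Y(z^\circ)$. Then $\langle g^\bot\rangle=0$, $\PP\Div G[g^\bot]=0$, and~\eqref{eq:data} reads
\begin{equation}\label{eq:rel0}
R(u^\circ-\bar u^\circ)+\alpha_1\Ac(z^\circ-\bar u^\circ)=0.
\end{equation}
If $R=0$, then $z^\circ=\bar u^\circ$ and we set $u^L=z^L=0$. If $R>0$, we set
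\[(u^L,z^L)(t):=e^{-2dt/\e}\,e^{-\mu t\Ac/(\e R)}\,(u^\circ-\bar u^\circ,\,z^\circ-\bar u^\circ).\]
Relation~\eqref{eq:rel0} propagates to $Ru^L+\alpha_1\Ac z^L=0$. Since $\mu=2d\alpha_1$, we deduce
\[R\partial_tu^L=-\tfrac\mu\e\Ac(u^L-z^L),\qquad\partial_tz^L=\tfrac{2d}\e(u^L-z^L).\]
Define $g^L:=Y(z^L)+e^{t\Delta_n/\e}g^\bot$. By~\eqref{eq:id}, we have $G[e^{t\Delta_n/\e}g^\bot]=e^{-2dt/\e}G[g^\bot]$, and it follows that $(u^L,g^L)$ solves~\eqref{eq:lin}. Also $g^L(0)=g^\circ-\bar g(0)$.

In~(T), relation~\eqref{eq:rel0} gives $u^\circ-\bar u^\circ=\alpha_1\Ac(R+\alpha_1\Ac)^{-1}(u^\circ-z^\circ)$ for $R>0$. The first nonzero eigenvalue of $-\Delta_n$ is $d-1\ge1$. Hence, for every $k$,
\[(1+R)\|u^L\|_{H^k}+\|g^L\|_{H^k}+\|\nabla_ng^L\|_{H^k}\lesssim_ke^{-t/\e}.\]
In~(W), the fields $u^\circ,z^\circ,\bar u^\circ$ are smooth by Stokes regularity~\cite{Galdi}, so they belong to the domain of $\Ac$ in $L^6$. As the Stokes semigroup is bounded on $L^6$~\cite{GiS}, the same bound holds for $u^L$ in $W^{2,6}$ and for $g^L,\nabla_ng^L$ in $W^{1,6}$. For prepared data, $u^L$ and $g^L$ vanish.

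\step2 Residuals.\\
Lemma~\ref{lem:ident} gives $\langle Q\rangle=0$, so we can define $g_2:=\Delta_n^{-1}Q$. It also gives~\eqref{eq:hilbert-u} with force $\bar h$. We set
\[u^a:=\bar u+u^L,\qquad g^a:=\bar g+g^L+\e U_0g_1+\e g_2.\]
Using~\eqref{eq:lin}, \eqref{eq:hilbert} and~\eqref{eq:hilbert-u}, we find the source terms
\begin{align*}
F_0&=\bar h-h+R(u^L\cdot\nabla u^a+\bar u\cdot\nabla u^L),\qquad F_1=\Sigma[\bar g,\bar u]-\Sigma[g^a,u^a],\\
F_2&=(\Lc_{u^a}-\Lc_{\bar u})\bar g+(\Lc_{u^a}-\partial_t+U_0n\cdot\nabla)g^L+\e\Lc_{u^a}(U_0g_1+g_2)\\
&\qquad+(\e U_0^2-\beta)\,n\cdot\nabla g_1+\e U_0\,n\cdot\nabla g_2.
\end{align*}
No time derivative of the layer appears here. The functions $\bar g,g_1,g_2$ are smooth, uniformly in $\e$, so all the stated bounds follow from Step~1.\qed

\subsection{The relative energy}\label{sec:rel}
For a solution $(u,g)$ of~\eqref{eq:K}, set $v:=u-u^a$, $\gamma:=g-g^a$ and $\zeta:=\gamma-Y(v)$. Then
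\begin{multline}\label{eq:E1}
R(\partial_t+u\cdot\nabla)v+\nabla p+\tfrac{2\mu}\e\Div G[\zeta]-2\nu\Div G[\gamma]\\
=-Rv\cdot\nabla u^a-F_0+\Div\big(S[g,v]+S[\gamma,u^a]-F_1\big),
\end{multline}
\begin{multline}\label{eq:E2}
\big(\partial_t+(u+U_0n)\cdot\nabla-\tfrac1\Pe\Delta\big)\gamma-\tfrac1\e\Delta_n\zeta\\
=-v\cdot\nabla g^a-F_2-\Div_n\big(\pi_n^\bot(\nabla v)ng+\pi_n^\bot(\nabla u^a)n\gamma\big).
\end{multline}
Define
\[E:=R\|v\|_{H^s}^2+c\|\gamma\|_{H^s}^2,\qquad Z:=\|\nabla_n\zeta\|_{H^s}.\]
We have $\D(v)=G[\gamma]-G[\zeta]$ and $\|G[\zeta]\|_{H^s}\lesssim Z$. The inequalities of Korn and Poincar\'e then give
\begin{equation}\label{eq:korn}
\sqrt{1+R}\,\|v\|_{H^s}+\|\nabla v\|_{H^s}+\|\nabla_n\gamma\|_{H^s}\lesssim\sqrt E+Z.
\end{equation}
Test~\eqref{eq:E1} with $v$ and~\eqref{eq:E2} with $c\gamma$. By the last identity in~\eqref{eq:id}, the two singular terms add up to
\begin{equation}\label{eq:square}
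-\tfrac c\e\int_\Omega\langle\nabla_n\zeta\cdot\nabla_nY(v)\rangle+\tfrac c\e\int_\Omega\langle\nabla_n\zeta\cdot\nabla_n\gamma\rangle=\tfrac c\e\|\nabla_n\zeta\|_{L^2}^2.
\end{equation}
Transport and swimming are skew-symmetric, and spatial diffusion has a good sign.

We record the resulting estimate for $s=0$, which holds in both settings. Let $b^a:=\|\nabla u^a\|_{L^\infty}+\|\nabla g^a\|_{L^6}$. We integrate the divergences by parts and use~\eqref{eq:korn}, together with $\|v\cdot\nabla g^a\|_{L^2}\le\|v\|_{L^3}\|\nabla g^a\|_{L^6}$. This gives
\[\ddt E+\tfrac{2c}\e Z^2\lesssim(1+\|g\|_{L^\infty})(E+Z^2)+(b^a\sqrt E+\varrho)(\sqrt E+Z).\]
If $\e(1+\|g\|_{L^\infty})$ is small enough, then by Young's inequality
\begin{equation}\label{eq:L2}
\ddt E+\tfrac c\e Z^2\lesssim\big(1+\|g\|_{L^\infty}+(b^a)^2\big)E+\varrho\sqrt E+\e\varrho^2.
\end{equation}
This computation is valid for strong solutions. It remains valid, with $\varrho=0$, when $(u^a,g^a)$ is replaced by any other strong solution, for which $b^a\in L^2(0,T)$. Hence {\it a strong solution with $\e(1+\|g\|_{L^\infty})$ small is unique among all strong solutions}.

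\subsection{Proof of Proposition~\ref{prop:T}}\label{sec:pT}\leavevmode

\step1 A priori estimate.\\
Let $\ell:=\|(u^a,g^a)\|_\sharp\lesssim1$. We apply $\partial^j$, for $|j|\le s$, to~\eqref{eq:E1} and~\eqref{eq:E2}, and test with $\partial^jv$ and $c\,\partial^j\gamma$. The singular terms have constant coefficients in $x$, so~\eqref{eq:square} still applies. Since $s\ge2$ and $d\le3$, the space $H^s$ is an algebra and
\[\|[\partial^j,u\cdot\nabla]\phi\|_{L^2}\lesssim\|\nabla u\|_{H^s}\|\phi\|_{H^s}.\]
By~\eqref{eq:korn}, the commutators contribute $O((\ell+\sqrt E+Z)E)$, and the sources contribute $O(\varrho(\sqrt E+Z))$. After integrating the divergences by parts, each other term on the right-hand sides contributes $O((\ell+\sqrt E)(\sqrt E+Z)^2)$. Thus
\begin{equation}\label{eq:Hs}
\ddt E+\tfrac{2c}\e Z^2+4\nu\big(G[\gamma],\D(v)\big)_{H^s}\le C(\ell+\sqrt E)(E+Z^2)+C\varrho(\sqrt E+Z).
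\end{equation}
As long as $E\le1$, and for small $\e$, we deduce
\[\ddt E+\tfrac c\e Z^2\lesssim E+\varrho\sqrt E+\e\varrho^2.\]
As $E(0)\lesssim\kappa^2$, Gr\"onwall's inequality and~\eqref{eq:rho} yield
\begin{equation}\label{eq:Ebound}
\sup_{[0,T]}E+\tfrac1\e\int_0^TZ^2\lesssim\kappa^2.
\end{equation}
For small $\kappa$, the condition $E\le1$ thus persists up to time $T$.

\step2 Velocity estimate.\\
The energy does not control $v$ when $R$ is small. We therefore test~\eqref{eq:E1} alone with $\e v$ in $H^s$, using $2\Div G[\zeta]=2\Div G[\gamma]-\Delta v$. With all norms taken in $H^s$,
\[\tfrac{\e R}2\ddt\|v\|^2+\mu\|\nabla v\|^2\lesssim\|\gamma\|\|\nabla v\|+\e(1+\|\nabla v\|)E+\e\|g\|\|\nabla v\|^2+\e\varrho(\sqrt E+\|\nabla v\|).\]
By~\eqref{eq:rho} and~\eqref{eq:Ebound}, this implies
\begin{equation}\label{eq:vbound}
\e R\ddt\|v\|_{H^s}^2+\mu\|\nabla v\|_{H^s}^2\lesssim\kappa^2.
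\end{equation}
Either $R=0$ or $v(0)=0$. In both cases Poincar\'e's inequality gives $\|v\|_{H^s}\lesssim\kappa$. Together with~\eqref{eq:Ebound}, this proves~\eqref{eq:stab}.

\step3 Existence and uniqueness.\\
We project~\eqref{eq:E1} onto admissible fields with frequencies $|\xi|\le N$. We project~\eqref{eq:E2} onto the same frequencies and onto spherical harmonics of degree at most $N$, with $N\ge2$. For $R>0$ this is an ODE for $(v_N,\gamma_N)$. For $R=0$ the first equation is linear in $v_N$. It is uniquely solvable on $\{E<1\}$, because $\e\Div S[g,\cdot]$ is then a small perturbation of $\mu\Delta$, and we obtain an ODE for $\gamma_N$.

The test functions of Steps~1 and~2 lie in the Galerkin spaces. Hence these solutions exist on $[0,T]$ and satisfy the above bounds. For fixed $\e$, the sequence $v_N$ is bounded in $L^2(0,T;H^{s+1})$, and $\gamma_N$ is bounded in $L^\infty(0,T;H^s)$ and in $L^2(0,T;H^1(\Omega\times\Sp^{d-1}))$. By the equations, $R\partial_tv_N$ is bounded in $L^2(0,T;L^2)$, and $\partial_t\gamma_N$ in $L^2(0,T;H^{-1}(\Omega\times\Sp^{d-1}))$.

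By the Aubin--Lions lemma, $\gamma_N$ and $Rv_N$ converge strongly in $L^2$ along a subsequence. In divergence form, each quadratic term contains one of these two factors, so we can pass to the limit. The limit is a strong solution, as $H^2\subset W^{1,6}$. It is unique by Section~\ref{sec:rel}.\qed

\subsection{Proof of Proposition~\ref{prop:W}}
With walls, spatial derivatives do not preserve~\eqref{eq:square}. We use the relative energy only in $L^2$, and we obtain regularity from the impulse~\eqref{eq:m}.

The Stokes operator on a smooth bounded domain generates a bounded analytic semigroup on $L^6$. It has maximal regularity: if $\partial_tu+\Ac u=F$ and $u(0)=0$, then $\partial_tu$ and $\nabla^2u$ are controlled by $F$ in $L^6(\R^+\times\Omega)$~\cite{Sol,GiS}. It follows that the solution of $\e R\partial_tu+(\mu\Ac+2dR)u=F$, with $u(0)=u^\circ$ if $R>0$, satisfies for $t\le T$
\begin{equation}\label{eq:MR}
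\|u\|_{L^6(0,t;W^{2,6})}+\e R\|\partial_tu\|_{L^6(0,t;L^6)}\lesssim\|F\|_{L^6(0,t;L^6)}+\|u^\circ\|_{W^{2,6}},
\end{equation}
uniformly in $\e$. Indeed, for $R>0$ and $u^\circ=0$, Duhamel's formula bounds $2dRu$ by $F$ in $L^6(0,t;L^6)$. We may then move this term to the right-hand side and rescale time. The contribution of $u^\circ$ is bounded by the semigroup estimate. For $R=0$, \eqref{eq:MR} is the regularity of the steady Stokes problem~\cite{Galdi}.

Denote by $\mathcal S(I)$ the class of strong solutions on a compact interval $I$ with $u\in L^6(I;W^{2,6})$, $R\partial_tu\in L^6(I;L^6)$ and $g\in C(I;W^{1,6})$. Set
\[\mathcal N:=\e\big(\|g\|_{W^{1,6}}+R\|u\|_{L^6}\big).\]
The following lemma is proved in Appendix~\ref{app:kin}.

\begin{lem}\label{lem:loc}
Consider setting~{\rm(W)}.
\begin{enumerate}[(i)]
\item Given an admissible $u\in L^6(I;W^{2,6})$ and initial data in $W^{1,6}$, the second equation of~\eqref{eq:K} has a unique solution $g\in C(I;W^{1,6})$ with $\nabla_ng\in L^2(I;L^2)$. For a suitable equivalent norm on $W^{1,6}$,
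\begin{equation}\label{eq:gest}
\e\ddt\|g\|_{W^{1,6}}^6+\|g\|_{W^{1,6}}^6\lesssim(1+\e\|g\|_{W^{1,6}})^6\|u\|_{W^{2,6}}^6+\|\langle g\rangle\|_{W^{1,6}}^6.
\end{equation}
\item There is $c_0>0$ such that, for small $\e$, a solution in $\mathcal S([0,\tau])$ exists for some $\tau>0$. Moreover, any solution in $\mathcal S([0,t])$ with $\mathcal N(t)\le c_0$ extends in this class beyond $t$.
\end{enumerate}
\end{lem}

We decrease $c_0$ when needed, independently of $\e$. Let $t_*>0$ be the supremum of the times $t\le T$ for which there is a solution in $\mathcal S([0,t])$ with
\begin{equation}\label{eq:boot}
\sup_{[0,t]}\mathcal N\le c_0,\qquad\int_0^t\big(\|\nabla v\|_{L^\infty}+\|\gamma\|_{L^\infty}\big)^2\le1.
\end{equation}
Such solutions are unique by Section~\ref{sec:rel}. For $t<t_*$, we set
\[a:=1+\|\nabla u\|_{L^\infty}+\|g\|_{L^\infty},\qquad b:=\|(u,g)\|_\sharp,\qquad M:=\|\PP m\|_{L^6}.\]
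By~\eqref{eq:boot} and Proposition~\ref{prop:app}, we have $\|a\|_{L^2(0,t)}\lesssim1$. Since $\langle g\rangle$ is transported by $u$, it follows that $\|\langle g\rangle\|_{W^{1,6}}\lesssim1$.

\step1 Error in $L^2$.\\
We have $b^a\lesssim1$, so that~\eqref{eq:L2} and~\eqref{eq:rho} give~\eqref{eq:Ebound} on $[0,t]$, with $\kappa=\e$. The computation leading to~\eqref{eq:vbound} applies with $s=0$ and with $\|g\|$ replaced by $\|g\|_{L^\infty}$. Therefore
\begin{equation}\label{eq:low}
\|v\|_{L^\infty(0,t;L^2)}+\|\gamma\|_{L^\infty(0,t;L^2)}+\|\nabla v\|_{L^2(0,t;L^2)}\lesssim\e.
\end{equation}

\step2 An approximate Kelvin theorem.\\
Applying $G$ to the kinetic equation gives
\[(\partial_t+u\cdot\nabla)G[g]=-\tfrac{2d}\e G[w]-B,\qquad B:=G\big[\Div_n(\pi_n^\bot(\nabla u)ng)\big].\]
After an integration by parts in $n$, the matrix $B$ is bilinear in $\nabla u$ and in moments of $g$. We apply $-2\alpha_1\Div$ and add the fluid equation. The singular terms cancel, because $4d\alpha_1=2\mu$, and we are left with
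\begin{gather*}
(\partial_t+u\cdot\nabla)m+(\nabla u)^Tm+\nabla p=H,\\
H_i:=\big(h+\Div(\Sigma[g,u]+2\alpha_1B)+(\nabla u)^Tm\big)_i+2\alpha_1\textstyle\sum_{j,k}\partial_ju_k\,\partial_kG[g]_{ij}.
\end{gather*}
We have $\|H\|_{L^6}\lesssim a(1+b)$. The flow $\Phi_t$ of $u$ is a volume-preserving diffeomorphism of $\overline\Omega$. Let $\Phi_t^*m:=(\nabla\Phi_t)^T(m\circ\Phi_t)$. The equation for $m$ means that
\[\partial_t(\Phi_t^*m)=\Phi_t^*H-\nabla(p\circ\Phi_t).\]
The operator $\Phi_t^*$ and its inverse map gradients to gradients, and their norms on $L^6$ are at most $\exp(C\int_0^ta)\lesssim1$. Moreover, $M$ is comparable to the $L^6$ distance from $m$ to the gradients. Consequently,
\begin{equation}\label{eq:M}
M(t)\lesssim1+\int_0^ta(1+b)\lesssim1+\|b\|_{L^6(0,t)}.
\end{equation}

\step3 The impulse controls the solution.\\
By~\eqref{eq:m}, we have $2\mu\PP\Div G[g]=2d(Ru-\PP m)$. The fluid equation, multiplied by $\e$, therefore reads
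\[\e R\partial_tu+(\mu\Ac+2dR)u=2d\,\PP m+\e\PP\big(h+\Div\Sigma[g,u]-Ru\cdot\nabla u\big).\]
The last term is bounded in $L^6$ by $C(1+\mathcal N\|u\|_{W^{2,6}})$. For small $c_0$, its second part is absorbed in~\eqref{eq:MR}, and we get
\[\|u\|_{L^6(0,t;W^{2,6})}+\e R\|\partial_tu\|_{L^6(0,t;L^6)}\lesssim1+\|M\|_{L^6(0,t)}.\]
Integrating~\eqref{eq:gest}, we then find
\[\e\|g(t)\|_{W^{1,6}}^6+\int_0^tb^6\lesssim1+\int_0^tM^6.\]
Combined with~\eqref{eq:M}, this gives $M(t)^6\lesssim1+\int_0^tM^6$, so $M\lesssim1$ by Gr\"onwall's inequality. Since $R\|u\|_{L^6}\lesssim M+\|g\|_{W^{1,6}}$, we conclude that
\begin{equation}\label{eq:high}
\|b\|_{L^6(0,t)}\lesssim1,\qquad\sup_{[0,t]}\mathcal N\lesssim\e^{5/6}.
\end{equation}

\step4 Conclusion.\\
For $d\le3$, we have $\|\phi\|_{L^\infty}\lesssim\|\phi\|_{L^2}^{1/4}\|\phi\|_{W^{1,6}}^{3/4}$. Applying this to $\nabla v$ and $\gamma$, and using~\eqref{eq:low} and~\eqref{eq:high}, we obtain
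\[\int_0^t\big(\|\nabla v\|_{L^\infty}+\|\gamma\|_{L^\infty}\big)^2\lesssim\e^{1/2}.\]
All these bounds are uniform in $t<t_*$. By Lemma~\ref{lem:loc}(i), the solution thus belongs to $\mathcal S([0,t_*])$. For small $\e$, both inequalities in~\eqref{eq:boot} are strict at $t_*$, so Lemma~\ref{lem:loc}(ii) forces $t_*=T$.\qed

\subsection{Proof of Theorems~\ref{th:T}, \ref{th:W} and~\ref{th:E}}\leavevmode

\step1 Bounded time intervals.\\
With $\bar h=h$, the estimates of Theorems~\ref{th:T} and~\ref{th:W} on $[0,T]$ follow from Propositions~\ref{prop:app}--\ref{prop:W}. For small $\e$ we have $f_\e(0)>0$. Testing the equation for $f_\e$ with its negative part $f_\e^-$ gives $\ddt\|f_\e^-\|_{L^2}^2\lesssim\|\nabla u_\e\|_{L^\infty}\|f_\e^-\|_{L^2}^2$, and hence $f_\e\ge0$.

\step2 Global estimate in Theorem~\ref{th:T}.\\
Here constants may depend on $R$ and $\nu$. By Proposition~\ref{prop:limit}, the functions $\bar u,\bar g,g_2$ decay exponentially with all their derivatives. Thus $\ell$ is bounded in $L^1\cap L^\infty(\R^+)$, and the formulas for $F_0,F_1,F_2$ show that~\eqref{eq:rho} holds on $\R^+$.

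Since $U_0=0$ and $r=0$, we have $\langle g^a\rangle=\langle F_2\rangle=0$. Hence $\langle\gamma\rangle=0$, also for the Galerkin solutions. Poincar\'e's inequality on the sphere gives $E\lesssim\|\nabla v\|_{H^s}^2+Z^2$. As $\nu>0$, there is therefore $c_1>0$ such that
\[4\nu\big(G[\gamma],\D(v)\big)_{H^s}=4\nu\|\D(v)\|_{H^s}^2+4\nu\big(G[\zeta],\D(v)\big)_{H^s}\ge c_1E-CZ^2.\]
As long as $C\sqrt E\le c_1$, inequality~\eqref{eq:Hs} now yields
\[\ddt E+\tfrac c\e Z^2\lesssim\ell E+\varrho\sqrt E+\e\varrho^2.\]
Thus~\eqref{eq:Ebound} holds with a constant independent of $T$, and the rest of Section~\ref{sec:pT} is unchanged.

\step3 Proof of Theorem~\ref{th:E}(i).\\
Take $R=\Rey/\e\ge1$, $\nu=\eta/\e$ and $\beta=\e U_0^2$. Set $\bar u:=u_E+\bar u^\circ-u^\circ$, and let $r$ solve the last equation of~\eqref{eq:limit} with datum $r^\circ$. We have seen that $\bar u^\circ-u^\circ=O(1/R)$ in every $H^k$. Hence all derivatives of $\bar u$ and $r$ are uniformly bounded, and $(\bar u,r)$ solves~\eqref{eq:limit} with the force
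\[\bar h:=R(\bar u\cdot\nabla\bar u-u_E\cdot\nabla u_E)-\Div\bar\sigma+\alpha_1\delta\Delta^2\bar u,\]
which is bounded in $H^s$. As $\e R\le K$, we get $\kappa\lesssim\sqrt\e+R^{-1/2}\lesssim R^{-1/2}$. For large $R$, Proposition~\ref{prop:T} applies and gives $\|u_\e-u^a\|_{H^s}\lesssim1/R$. Both $u^a-\bar u$ and $\bar u-u_E$ are also $O(1/R)$, and the claim follows.

\step4 Proof of Theorem~\ref{th:E}(ii).\\
We use the following result of~\cite[Theorem~2 and Section~5]{LNTZ}. There are admissible fields $u_0^\alpha\in H^3$ such that, as $\alpha\to0$,
\[u_0^\alpha\to u_E(0)\text{ in }L^2,\qquad\|\nabla u_0^\alpha\|_{L^2}=o(\alpha^{-1}),\qquad\|u_0^\alpha\|_{H^3}=O(\alpha^{-3}).\]
For any such family, the no-slip Euler-$\alpha$ solutions $u^\alpha$ converge to $u_E$ in $C([0,T];L^2)$.

By density, we may take $u_0^\alpha$ smooth. By~\eqref{eq:impulse} below, $u^\alpha$ is then the solution of~\eqref{eq:limit} with $R=\alpha_1/\alpha^2$, $\nu=0$ and $r=0$. Take $\alpha=1/j$ and the prepared data $(u_0^\alpha,Y(u_0^\alpha))$. Theorem~\ref{th:W} provides $\e_j\downarrow0$ such that, for $\e\le\e_j$, we have $\|u_\e-u^\alpha\|_{L^\infty(0,T;L^2)}\le1/j$ and $\e R\le1/j$. It suffices to use these data and this value of $R$ for $\e_{j+1}<\e\le\e_j$.\qed

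\section{Modelling and physical aspects of the results}\label{sec:phys}

\subsection{The scaling}
Let $L$ be the size of the container, $D_{\rm ro}$ the rotational diffusivity and $\nu_{\rm fl}$ the kinematic viscosity of the solvent. The ratio $R=\Rey/\e=L^2D_{\rm ro}/\nu_{\rm fl}$ does not depend on the speed of the flow. Letting $\e\to0$ at fixed $R$ therefore amounts to observing slow flows in a given device. The length $L\sqrt{\alpha_1/R}$ of the $\alpha$-models becomes the material length $\sqrt{\alpha_1\nu_{\rm fl}/D_{\rm ro}}$. Up to a constant, it is the distance over which momentum diffuses during one orientational relaxation time.

\subsection{Inertia without mass}
Suppose that $r=\nu=\delta=0$ and $h=0$, and that $d=2$ or $\lambda=15$. By~\eqref{eq:impulse}, the limit flow conserves the energy $R\|\bar u\|_{L^2}^2+\alpha_1\|\nabla\bar u\|_{L^2}^2$ and the circulation of $(R-\alpha_1\Delta)\bar u$ along material loops. It is also time-reversible. This remains true at $R=0$. For instance, the planar Saintillan--Shelley model at threshold, with no inertia and no swimming, converges to
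\[\partial_t\Delta\curl\bar u+\bar u\cdot\nabla\Delta\curl\bar u=0.\]
The orientations store the strain rate, and this memory takes the role of momentum.

\subsection{Onset of the instability}
In setting~(T), the linearization of~\eqref{eq:limit} at rest has the growth rates
\[-\frac{\nu|\xi|^2+\alpha_1\delta|\xi|^4}{R+\alpha_1|\xi|^2}.\]
For $d=2$ and $\lambda=R=\beta=0$, they agree with the exact rates for immotile particles in~\cite{OS}. For $\nu<0$ they are positive on a band of wavenumbers, which is cut off by spatial diffusion and by swimming. Theorem~\ref{th:T} thus describes the nonlinear interaction of arbitrarily many unstable modes, on times of order $1/\e$ times the relaxation time.

\section{Conclusion}\label{sec:concl}
\begin{enumerate}[$\bullet$]
\item The second-order fluid equations with $\alpha_1>0$ are the exact slow dynamics of a pusher suspension at the threshold of vanishing viscosity. This does not conflict with the negative sign measured in passive fluids: the activity that cancels the viscosity also reverses the normal stresses.
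\item At this threshold, the dissipative kinetic model has conservative limits, including the Euler equations at vanishing Reynolds number.
\item Two questions remain open. One is the limit for swimming particles near walls. The other is the behavior for $\nu<0$ at later times, when third-order terms should saturate the growth.
\end{enumerate}

\appendix
\section{Well-posedness of the limit model}\label{app:limit}
We prove Proposition~\ref{prop:limit}, writing $u$ for $\bar u$.

\step1 Local solutions.\\
We have $A_2-A_1^2=(\partial_t+u\cdot\nabla)A_1+(\nabla u)^T\nabla u-\nabla u(\nabla u)^T$. For divergence-free $u$, this gives
\[\Div(A_2-A_1^2)\equiv(\partial_t+u\cdot\nabla)\Delta u+(\nabla u)^T\Delta u.\]
Since $(\nabla u)^Tu$ is a gradient, the fluid equation in~\eqref{eq:limit} becomes, for $m\equiv(R-\alpha_1\Delta)u$,
\begin{equation}\label{eq:impulse}
(\partial_t+u\cdot\nabla-\delta\Delta)m+(\nabla u)^Tm\equiv h-\delta R\Delta u+\Div\big((\nu-r)A_1+(\alpha_1+\alpha_2)A_1^2\big).
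\end{equation}
The left-hand side maps $\nabla\phi$ to $\nabla(\partial_t+u\cdot\nabla-\delta\Delta)\phi$. Up to changing $m$ by a gradient, we may thus impose equality in~\eqref{eq:impulse} and recover $u=(R+\alpha_1\Ac)^{-1}\PP m$. In~(T), integrating the equation shows that the mean of $m$ remains zero. In~(W), no boundary condition is needed for $m$ and $r$, since $u$ vanishes on $\partial\Omega$ and $\delta=\delta'=0$.

Stokes regularity gives $\|u\|_{H^{k+2}}\lesssim\|m\|_{H^k}$, so no derivative is lost. For $X_k:=\|m\|_{H^k}+\|r\|_{H^{k+1}}$ and $k\ge2$, the product and commutator estimates yield
\[\ddt X_k\lesssim_k(1+X_{\max(k-1,2)})(1+X_k).\]
We iterate by freezing $u$ and the right-hand side of~\eqref{eq:impulse}. For a short time depending on $X_2(0)$, the iteration preserves a ball of $L^\infty_t(H^2\times H^3)$. It is a contraction there for the norm of $L^\infty_t(L^2\times H^1)$, because multiplication by $H^2$ functions is bounded on $H^1$. This gives existence and uniqueness. The displayed estimate propagates smoothness, and the solution can be continued as long as $\|u\|_{H^4}+\|r\|_{H^3}$ stays bounded.

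\step2 The planar case.\\
Let $d=2$ and $r=0$, so that $A_1^2\equiv0$. Testing~\eqref{eq:impulse} with $u$ gives
\[\tfrac12\ddt\big(R\|u\|_{L^2}^2+\alpha_1\|\nabla u\|_{L^2}^2\big)+\nu\|\nabla u\|_{L^2}^2+\alpha_1\delta\|\Delta u\|_{L^2}^2=\int_\Omega h\cdot u,\]
so $u$ is bounded in $H^1$ on bounded time intervals. The scalar $q:=(R-\alpha_1\Delta)\curl u$ solves
\[(\partial_t+u\cdot\nabla-\delta\Delta)q=(\nu-\delta R)\Delta\curl u+\curl h.\]
By div-curl and Stokes estimates, $\|u\|_{H^{k+3}}\lesssim\|q\|_{H^k}+\|u\|_{H^1}$. Hence, on bounded time intervals,
\[\ddt\|q\|_{H^k}\lesssim(1+k\|u\|_{H^{k+2}})(1+\|q\|_{H^k}),\qquad k\ge0.\]
By induction on $k$, all these norms stay finite, and $T_*=\infty$.

On $\T^2$, with $h=0$ and $\nu>0$, the linear terms act on $q$ as the Fourier multiplier $-(\nu|\xi|^2+\alpha_1\delta|\xi|^4)/(R+\alpha_1|\xi|^2)\le-c_2<0$. Therefore
\[\ddt\|q\|_{H^k}+c_2\|q\|_{H^k}\lesssim k\|q\|_{H^{k-1}}\|q\|_{H^k},\]
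and exponential decay follows by induction on $k$. Time derivatives are estimated through the equation.\qed

\section{Local existence for the kinetic model with walls}\label{app:kin}
We prove Lemma~\ref{lem:loc}.

\step1 The linear kinetic equation.\\
It can be written as
\[\e(\partial_t+u\cdot\nabla)g-\Delta_ng=-\Div_n\big(\pi_n^\bot(\nabla u)n(1+\e g)\big).\]
Along the flow of $u$, this is a family of linear parabolic equations on the sphere, indexed by $x$, with coefficients $(\nabla u)\circ\Phi_t\in L^6(I;W^{1,6})$. Their solutions in $C_tL^2_n\cap L^2_tH^1_n$ depend smoothly on the coefficients in $L^2_t$ and on the data. The chain rule then gives existence, uniqueness and the stated regularity.

Set $\phi^2:=\langle g^2+|\nabla g|^2\rangle$ and $\psi^2:=\langle|\nabla_ng|^2+|\nabla_n\nabla g|^2\rangle$, and use $\|\phi\|_{L^6}$ as the norm of $g$ in $W^{1,6}$. We multiply the equation by $g$ and its gradient by $\nabla g$, and we average in $n$ only. This gives
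\begin{gather*}
\tfrac\e2(\partial_t+u\cdot\nabla)\phi^2+\psi^2\le C(\phi+\psi)J,\\
J:=(|\nabla u|+|\nabla^2u|)(1+\e\|g\|_{L^\infty})+\e\|\nabla u\|_{L^\infty}\phi.
\end{gather*}
Poincar\'e's inequality on the sphere gives $\phi^2\le\psi^2+\langle g\rangle^2+|\nabla\langle g\rangle|^2$. Hence
\[\e(\partial_t+u\cdot\nabla)\phi^2+\phi^2\lesssim J^2+\langle g\rangle^2+|\nabla\langle g\rangle|^2.\]
Multiply by $\phi^4$, integrate in $x$, and use Young's inequality. Since $\|J\|_{L^6}\lesssim(1+\e\|g\|_{W^{1,6}})\|u\|_{W^{2,6}}$, we obtain~\eqref{eq:gest}.

\step2 Fixed point.\\
We shift the starting time to $0$, so that $\mathcal N(0)\le c_0$. If $R>0$, then $u(0)$ is the trace of a function in the maximal regularity class. Let $\mathcal B$ be the set of admissible fields $\tilde u$ on $[0,\tau]$ with
\[\|\tilde u\|_{L^6(0,\tau;W^{2,6})}+\e R\|\partial_t\tilde u\|_{L^6(0,\tau;L^6)}\le1,\]
and with $\tilde u(0)=u(0)$ if $R>0$. Given $\tilde u\in\mathcal B$, let $g$ be the solution from Step~1 with velocity $\tilde u$. Let $u$ solve
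\[\e R\partial_tu+\mu\Ac u=\PP\big(\e h-2\mu\Div G[g]+\e\Div\Sigma[g,\tilde u]-\e R\,\tilde u\cdot\nabla\tilde u\big),\]
with the given initial value if $R>0$.

The average $\langle g\rangle$ is transported, so $\|\langle g\rangle\|_{W^{1,6}}\lesssim c_0/\e$. By~\eqref{eq:gest}, we then have $\e\|g\|_{W^{1,6}}\le2c_0$ on $[0,\tau]$, if first $\e$ and then $\tau$ are small. Also $\e R\|\tilde u\|_{L^6}\le c_0+\tau^{5/6}$. The right-hand side above is thus bounded in $L^6(0,\tau;L^6)$ by
\[C\big(c_0+\tau^{5/6}+\tau^{1/6}(1+c_0/\e)\big).\]
The contribution of $u(0)$ to the norm of $u$ tends to $0$ with $\tau$. By maximal regularity, the map $\tilde u\mapsto u$ sends $\mathcal B$ into itself if $c_0$ and $\tau$ are small.

Given $\tilde u_1,\tilde u_2\in\mathcal B$, with corresponding solutions $(u_i,g_i)$, the $L^2$ energy estimates for the differences give
\begin{align*}
\|g_1-g_2\|_{L^\infty_tL^2}&\le C_\e\|\tilde u_1-\tilde u_2\|_{L^2_tH^1},\\
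\|u_1-u_2\|_{L^2_tH^1}&\lesssim\big\|1+\|\nabla\tilde u_1\|_{L^\infty}\big\|_{L^2(0,\tau)}\|g_1-g_2\|_{L^\infty_tL^2}+(c_0+\tau^{5/6})\|\tilde u_1-\tilde u_2\|_{L^2_tH^1}.
\end{align*}
The first factor on the last line is $O(\tau^{1/3})$. For small $c_0$ and $\tau$, the map is therefore a contraction in $L^2(0,\tau;H^1)$. The set $\mathcal B$ is closed for this norm, by weak compactness, and the fixed point is a solution in $\mathcal S([0,\tau])$.\qed

\end{document}
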